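# A short proof of the volume conjecture for one-edge 3-manifolds with geodesic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meng, Wu and Yang determined the asymptotics of the Turaev–Viro invariants of hyperbolic 3-manifolds with geodesic boundary that have a one-edge ideal triangulation. We give a short elementary proof of their theorem, with the same sign, constant and error term. The $6j$-symbols in the state sum are residues of one even trigonometric rational function. After a single truncation, the state sum is exactly an integral along three sides of a rectangle, and the saddle point is the midpoint of the top side.

## 1. Introduction

Let $M_n$ be a compact orientable hyperbolic 3-manifold with nonempty totally geodesic boundary that has an ideal triangulation with $n\ge2$ tetrahedra and one edge. For odd $r$ put
$$
h=\frac{2\pi}{r},\qquad q=e^{ih},\qquad [p]=\frac{q^p-q^{-p}}{q-q^{-1}},\qquad [p]!=[1][2]\cdots[p].
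$$
An admissible coloring gives the edge an even color $2m$ with $3m\le r-2$. In the normalization of [MWY], the Turaev–Viro invariant is therefore, by definition,
$$
\mathrm{TV}_r(M_n)=\sum_{0\le 3m\le r-2}[2m+1]\,W_m^{\,n},\qquad
W_m=\frac{[m]!^6}{[3m+1]!^2}\sum_{p=0}^m\frac{(-1)^{m+p}\,[3m+1+p]!}{[p]!^4\,[m-p]!^3}. \tag{1}
$$
Here $W_m$ is Racah's expression for the quantum $6j$-symbol with all six colors equal to $2m$.

Let $V=\operatorname{Vol}(M_n)$. Let $T=|\operatorname{Tor}(DM_n)|$ be the absolute value of the adjoint Reidemeister torsion of the double of $M_n$.

**Theorem** (Meng–Wu–Yang [MWY, Theorem 1.1]). *For each $n\ge2$, as $r\to\infty$ through odd integers,*
$$
\mathrm{TV}_r(M_n)=(-1)^{\frac{(r+1)(n+1)}2}\,\frac{(4\pi)^{n-1}}{r^{3(n-1)/2}\sqrt T}\;e^{\frac r{2\pi}V}\Bigl(1+O\bigl(\tfrac1r\bigr)\Bigr).
$$
*In particular, $\frac{2\pi}r\log|\mathrm{TV}_r(M_n)|\to V$.*

### Previous work

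The last assertion is the Chen–Yang volume conjecture [CY] for $M_n$. The difficulty is that the largest terms of (1) are exponentially larger than the sum. Chen and Murakami [CM] proposed that a reflection symmetry of the $6j$-symbol explains such cancellation. Shen [S, Appendix E] studied a one-edge sum restricted to a central interval of colors. He proved cancellation to exponential accuracy for $n\ge2$ and found the surviving term for $n\ge8192$.

The only proof of the full theorem that I know is that of [MWY]. It rewrites the $6j$-symbol as a reflection-symmetric sum of double sine functions and reduces the domain of summation three times. It then applies Poisson summation in $n+1$ variables, evaluates four Fourier coefficients by deforming an $(n+1)$-dimensional cycle, and bounds the infinitely many others.

### What is new

The new ingredients are a residue formula for $W_m$ (Lemma 2) and an exact one-variable contour integral (Proposition 3). The residue theorem performs all the cancellation. What remains is handled by the triangle inequality and Laplace's method.

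The proof needs no double sine function or quantum dilogarithm, no Poisson summation, no cutoff functions, no estimates of Fourier coefficients and no deformation of higher-dimensional cycles. It treats all $n\ge2$ at once.

Two ideas come from [MWY]. One is to replace Racah's sum by the sum in Lemma 1, which they take from work of Ališauskas, because of its reflection symmetry. The other is the calculation at the critical point in Section 4, where our potential is theirs in different coordinates. Both are proved here in full, and no result of [MWY] is assumed. Converting a sum to an integral by residues is a classical device; for its use with the quantum dilogarithm, see [AH].

### Quoted facts

We quote the known values of $V$ and $T$, which [MWY] also quotes, and one textbook identity.

Let $\Lambda(x)=-\int_0^x\log|2\sin s|\,ds$. This function is odd and $\pi$-periodic, with maximum $\Lambda(\pi/6)=0.507\ldots$. Put
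$$v_8=8\Lambda(\pi/4)=4\int_0^{\pi/4}\log\cot s\,ds=3.66\ldots.$$

A regular truncated tetrahedron with edge length $t$ has dihedral angle $\theta=\theta(t)\in(0,\pi/3)$, where
$$\cos\theta=\frac{\cosh t}{2\cosh t-1}.$$
The manifold $M_n$ is glued from $n$ such tetrahedra, whose edge length $\ell$ satisfies $\theta(\ell)=\pi/(3n)$. Its volume is [FMP, Theorem 1.2(1) and Remark 1.3]
$$
V=nv_8-3n\int_0^{\pi/(3n)}t\,d\theta. \tag{2}
$$
The torsion formula of Wong and Yang [WY, Theorem 1.6(3)], for $n$ regular tetrahedra and one edge, reads
$$
T=8^{\,n-1}\,\frac{6n\,\theta'(\ell)\,\Delta^{n/2}}{\sinh^2\ell},\qquad \Delta=(1+\cosh\ell)^3(3\cosh\ell-1). \tag{3}
$$
Here $6n\theta$ is the cone angle and $-\Delta$ is the determinant of the Gram matrix in the edge lengths.

Finally, Heine's transformation [GR, (III.3)] states that, for $0<q<1$,
$$
{}_2\phi_1(a,b;c;q^2,X)=\frac{(abX/c;q^2)_\infty}{(X;q^2)_\infty}\;{}_2\phi_1(c/a,c/b;c;q^2,abX/c). \tag{4}
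$$

### Conventions

Throughout, $n$ is fixed, $r$ is large and odd, and constants depend only on $n$. We write $X\preceq Y$ if $|X|\le r^CY$ for a constant $C$. A quantity is *negligible* if it is $O(e^{(V-\delta)/h})$ for some $\delta>0$.

Since $\sinh\frac t2=\sin\frac\theta2\big/\sqrt{2\cos\theta-1}$, we have $t\le\frac65\theta$ for $\theta\le\pi/6$. With (2), this gives
$$
\pi\ell\le\frac{\pi^2}5<2,\qquad V\ge nv_8-\frac{\pi^2}{5n}>\Bigl(n-\frac12\Bigr)v_8. \tag{5}
$$

## 2. The state sum as a contour integral

**Lemma 1.** *For $0\le 3m\le r-2$,*
$$
W_m=\sum_{j=m}^{2m}w_{m,j},\qquad w_{m,j}=(-1)^j\,\frac{[2m+1+j]!}{[2m-j]!}\left(\frac{[j]!}{[j-m]!\,[j+m+1]!}\right)^2 .
$$

This is a case of Sears' transformation [GR, (III.15)]. We give the classical derivation.

*Proof.* Both sides are rational functions of $q$, regular at $e^{ih}$ because $3m+1<r$. So it suffices to treat $0<q<1$. Put $(\alpha)_p=[\alpha][\alpha+1]\cdots[\alpha+p-1]$ and
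$$
F_{\alpha,\gamma}=\sum_{p\ge0}\frac{(\alpha)_p^2}{(\gamma)_p\,[p]!}X^p={}_2\phi_1(q^{2\alpha},q^{2\alpha};q^{2\gamma};q^2,q^{1-\sigma}X),\qquad \sigma=2\alpha-\gamma .
$$
By (4), $F_{\alpha,\gamma}=E_\sigma F_{\gamma-\alpha,\gamma}$, where the power series $E_\sigma$ depends on $(\alpha,\gamma)$ only through $\sigma$. The pairs $(m+1,1)$ and $(-m,-4m-1)$ both have $\sigma=2m+1$. Hence
$$
F_{-m,1}\,F_{-m,-4m-1}\equiv F_{m+1,1}\,F_{-3m-1,-4m-1}\pmod{X^{m+1}} .
$$
(The coefficients up to $X^m$ have no pole at $\gamma=-4m-1$.)

Take the coefficient of $X^m$ on each side, using $(-a)_p=(-1)^p[a]!/[a-p]!$, and multiply by $[m]!^2[4m+1]!/[3m+1]!^2$. The left side gives $W_m$ as written in (1). The right side gives $\sum_{p=0}^m w_{m,m+p}$. ∎

From now on $q=e^{ih}$ and $N=(r-1)/2$. Since $[r]=0$, the term $w_{m,j}$ vanishes unless
$$
m\le j\le\min(2m,\;r-2-2m). \tag{6}
$$
This range forces $j<N$ and $3m\le r-2$. Set $w_{m,j}=0$ outside (6), and $W_m=0$ for $3m>r-2$. Then $W_m=\sum_{0\le j<N}w_{m,j}$ for all $0\le m<N$.

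Put $s_p=(p-\frac12)h$ and $x_m=(2m+1)h-\pi$. For $1\le k\le N$ define
$$
R_k(z)=\frac{\displaystyle\prod_{|p|<k}4\cos^2\Bigl(\frac z2+ph\Bigr)}{\displaystyle\prod_{p=1}^k4\sin^2s_p\,\bigl(2\cos2z-2\cos2s_p\bigr)} .
$$
This function is even. Its poles are simple and lie in $\pm s_p+\pi\mathbb Z$, $1\le p\le k$.

**Lemma 2.** *For $0\le m<N$ and $1\le k\le N$,*
$$w_{m,N-k}=4\sin h\cdot\operatorname{Res}_{x_m}R_k .$$

*Proof.* Write $j=N-k$, $\{p\}=2\sin ph$ and $\{p\}!=\{1\}\cdots\{p\}$. Let $B(z)$ be the numerator of $R_k$, and let
$$A(z)=(-1)^j\prod_{|p|\le j}2\sin(z+ph).$$
The multiplication formula for the sine reads $\prod_{|p|\le N}2\sin(z+ph)=(-1)^N2\sin rz$. Letting $z\to0$ gives $\{N\}!^2=r$. Since $\{r-p\}=-\{p\}$, we also have $\{r-1\}!^2=r^2$.

As $p$ runs over $j+1,\dots,N$, the number $\pi-ph$ runs over $s_k,\dots,s_1$. Therefore
$$
\{j\}!^2=\frac r{\prod_{p=1}^k4\sin^2s_p},\qquad A(z)=\frac{2\sin rz}{\prod_{p=1}^k(2\cos2z-2\cos2s_p)} .
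$$
Thus $\{j\}!^2A(z)B(z)=2r\sin(rz)R_k(z)$. Since $rx_m$ is an odd multiple of $\pi$,
$$
\{j\}!^2A(x_m)B(x_m)=-2r^2\operatorname{Res}_{x_m}R_k. \tag{7}
$$

On the other hand, direct substitution gives
$$
A(x_m)=(-1)^{j+1}\prod_{p=2m+1-j}^{2m+1+j}\{p\},\qquad B(x_m)=\prod_{p=m+j+2}^{r-1+m-j}\{p\}^2 .
$$
Outside the range (6), one of these products contains the factor $\{0\}=0$ or $\{r\}=0$. Inside it,
$$
A(x_m)=(-1)^{j+1}\frac{\{2m+1+j\}!}{\{2m-j\}!},\qquad B(x_m)=\frac{r^2}{\{j-m\}!^2\,\{j+m+1\}!^2}.
$$
As $[p]=\{p\}/\{1\}$, the left side of (7) equals $-r^2w_{m,j}/\{1\}$ in both cases. ∎

We now make our only truncation, keeping the terms with $k<r/4$. Put
$$
R=\sum_{1\le k<r/4}R_k,\qquad \widetilde W_m=4\sin h\cdot\operatorname{Res}_{x_m}R,\qquad S=\sum_{m=0}^{N-1}[2m+1]\,\widetilde W_m^{\,n}.
$$
Let $\Gamma$ be the polygonal path
$$-\tfrac\pi2\ \to\ -\tfrac\pi2+i\ell\ \to\ \tfrac\pi2+i\ell\ \to\ \tfrac\pi2 .$$

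**Proposition 3.** *With $\epsilon=(-1)^{(r+1)/2}$,*
$$
S=\Bigl(\frac{4\epsilon\sin h}{r}\Bigr)^{n-1}\frac2{\pi i}\int_\Gamma f(z)\,dz,\qquad f(z)=\sin z\,\Bigl(2\cos\frac{rz}2\Bigr)^{n-1}R(z)^n .
$$

*Proof.* At $x_m$ the function $2\cos(rz/2)$ vanishes and has derivative $\epsilon r$. Also $\sin x_m=-[2m+1]\sin h$. So $f$ has at most a simple pole there, and
$$
\operatorname{Res}_{x_m}f=-\frac14\Bigl(\frac{\epsilon r}{4\sin h}\Bigr)^{n-1}[2m+1]\,\widetilde W_m^{\,n}.
$$

The path $\Gamma$ and its image under $z\mapsto-z$ form the clockwise boundary of a rectangle. The poles of $R$ with $|\operatorname{Re}z|<\pi$ are among the points $\pm s_p$ and $\pm(\pi-s_p)$ with $1\le p<r/4$. The former are odd multiples of $\pi/r$ and lie inside the rectangle. The latter are even multiples of $\pi/r$ and lie outside it.

Since $x_m=(4m+2-r)\pi/r$, the points $\pm x_m$ list every odd multiple of $\pi/r$ in $(-\pi,\pi)$ exactly once. As $f$ is odd, its residues at $x_m$ and $-x_m$ agree, and so do its integrals over the two halves of the boundary. Hence
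$$2\int_\Gamma f\,dz=-2\pi i\cdot2\sum_{m=0}^{N-1}\operatorname{Res}_{x_m}f,$$
which is the claim. ∎

## 3. The discarded terms and the vertical sides

Both are controlled by one estimate for Riemann sums. Suppose that $|\operatorname{Im}\zeta|\le1$, $0\le k\le r$, and $|2\sin(\zeta+ph)|\ge1/r$ for $1\le p\le k$. Then, uniformly,
$$
\sum_{p=1}^k\log|2\sin(\zeta+ph)|=\frac1h\int_0^{kh}\log|2\sin(\zeta+s)|\,ds+O(\log r), \tag{8}
$$
and the limits of integration may be moved by $O(h)$.

To see this, replace the integrand by its maximum with $-\log r$. This leaves the sum unchanged and changes the integral by $O(1/r)$. The new integrand has supremum norm and total variation $O(\log r)$, and (8) follows.

**Lemma 4.** *The difference $\mathrm{TV}_r(M_n)-S$ is negligible.*

*Proof.* By (8), $\log|\{p\}!|=-\Lambda(ph)/h+O(\log r)$ for $0\le p<r$. Put $y=jh\in[0,\pi)$, $\mu=mh$ and $\lambda(x)=\Lambda(y+x)+\Lambda(y-x)$. Then
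$$
w_{m,j}\preceq\exp\frac{\bigl(\lambda(\mu)-\lambda(2\mu)\bigr)+\bigl(\lambda(\mu)-\lambda(0)\bigr)}h .
$$
The function $\lambda$ is even and $\pi$-periodic. Its derivative $\log|\sin(y-x)/\sin(y+x)|$ has the sign of $-\sin2y\sin2x$. So its extreme values are $\lambda(0)$ and $\lambda(\pi/2)$, and
$$
\max\lambda-\min\lambda=2\Bigl|\int_0^y\log|\cot s|\,ds\Bigr|\le\frac{v_8}2 .
$$
Hence $W_m,\widetilde W_m\preceq e^{v_8/h}$.

By Lemma 2, $W_m-\widetilde W_m$ is the sum of the $w_{m,j}$ with $N-j>r/4$. These terms have $y<\pi/2$, so $\lambda(0)=\max\lambda$. Hence $W_m-\widetilde W_m\preceq e^{v_8/(2h)}$.

It follows that $\mathrm{TV}_r(M_n)-S\preceq e^{(n-1/2)v_8/h}$, which is negligible by (5). ∎

Next we bound $f$ on $\Gamma$. For $0\le\eta\le\pi/2$ define
$$
\rho(z,s)=\frac{(2\cos z+2\cos2s)^2}{4\sin^2s\,(2\cos2z-2\cos2s)},\qquad \tau(z,\eta)=-i\pi z+\int_0^\eta\log\rho(z,s)\,ds .
$$
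For $\operatorname{Im}z>0$ and $0<s\le\pi/2$, the function $\rho$ has no zeros or poles. We take the branch of $\log\rho$ that is real on the imaginary axis. The real part of $\tau$ is also defined for real $z$. Note that
$$
\begin{aligned}
2\cos z+2\cos2s&=4\cos(s+\tfrac z2)\cos(s-\tfrac z2),\\
2\cos2z-2\cos2s&=4\sin(s+z)\sin(s-z).
\end{aligned} \tag{9}
$$

Thus $R_k(z)$ is a quotient of products of factors $2\sin\zeta$. For $z\in\Gamma$, each factor has either $|\operatorname{Im}\zeta|\ge\ell/2$ or, because $r$ is odd, $\operatorname{Re}\zeta\in\frac{\pi}{4r}\mathbb Z\setminus\pi\mathbb Z$. In both cases $|2\sin\zeta|\ge1/r$. So (8) gives
$$R_k(z)\preceq\exp\Bigl(\frac1h\int_0^{kh}\log|\rho(z,s)|\,ds\Bigr).$$

Expand $R^n$ to write $f=\sum_{\mathbf k}f_{\mathbf k}$, where $\mathbf k=(k_1,\dots,k_n)$ and $1\le k_\nu<r/4$. Since $|2\cos(rz/2)|\le2|e^{-i\pi z/h}|$ on $\Gamma$, we obtain
$$
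f_{\mathbf k}(z)\preceq e^{\operatorname{Re}\Psi(z,h\mathbf k)/h},\qquad \Psi(z,\boldsymbol\eta)=i\pi z+\sum_{\nu=1}^n\tau(z,\eta_\nu). \tag{10}
$$

**Lemma 5.** *The integral of $f$ over the vertical sides of $\Gamma$ is negligible.*

*Proof.* For $z=\pm\frac\pi2+it$ with $0\le t\le\ell$,
$$
\operatorname{Re}\tau(z,\eta)=\pi t+2\Lambda(\eta)+\int_0^\eta\log\frac{\cosh2t+\cos4s}{\cosh2t+\cos2s}\,ds .
$$
The integrand is negative on $(0,\pi/3)$ and positive on $(\pi/3,\pi/2)$. Its integral over $(0,\pi/2)$ is zero, because $\cos4s$ and $\cos2s$ have the same distribution there. So the last term is at most $0$. By (5),
$$
\operatorname{Re}\Psi\le(n-1)\pi\ell+2n\Lambda(\pi/6)<2(n-1)+1.1\,n<\bigl(n-\tfrac12\bigr)v_8<V .
$$
Now apply (10). ∎

## 4. The maximum on the top side

For $t>0$, put $u(t,\eta)=\tau(it,\eta)\in\mathbb R$ and $c=\cosh t$. Define $\eta(t)\in(0,\pi/2)$ by
$$4c\sin^2\eta(t)=1+c.$$
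Let $\eta_*=\eta(\ell)$ and $D=\cosh\ell+\cos2\eta_*>0$.

**Lemma 6.** *On $|x|\le\pi/2$, $\boldsymbol\eta\in[0,\pi/2]^n$, the function $\operatorname{Re}\Psi(x+i\ell,\boldsymbol\eta)$ attains its maximum only at $x=0$, $\boldsymbol\eta=(\eta_*,\dots,\eta_*)$. This is a critical point of $\Psi$, with critical value $V$. Moreover, at $(\ell,\eta_*)$,*
$$
u_{tt}>0,\qquad u_{\eta\eta}=-\frac{2\sqrt\Delta}{D^2},\qquad u_{tt}-\frac{u_{t\eta}^2}{u_{\eta\eta}}=3\theta'(\ell). \tag{11}
$$

*Proof.* **The variable $x$.** Let $z=x+i\ell$. The function $\operatorname{Re}\tau(z,\eta)$ is even in $x$, and (9) gives
$$
\partial_x\operatorname{Re}\tau=\log\left|\frac{\cos(\eta+z/2)}{\cos(\eta-z/2)}\right|+\log\left|\frac{\sin(\eta-z)}{\sin(\eta+z)}\right| .
$$
Both terms are negative for $x,\eta\in(0,\pi/2)$, because
$$
\begin{aligned}
|\cos(\eta-\tfrac z2)|^2-|\cos(\eta+\tfrac z2)|^2&=\sin2\eta\,\sin x,\\
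|\sin(\eta+z)|^2-|\sin(\eta-z)|^2&=\sin2\eta\,\sin2x .
\end{aligned}
$$
So $\operatorname{Re}\tau(z,\eta)\le u(\ell,\eta)$, with strict inequality if $x\ne0$ and $0<\eta<\pi/2$.

**The variable $\eta$.** We have $u_\eta=\log\rho(it,\eta)$ and
$$
1-\frac1{\rho(it,\eta)}=\frac{(1+c)(1+c-4c\sin^2\eta)}{(c+\cos2\eta)^2}.
$$
So $u(t,\cdot)$ has its unique maximum on $[0,\pi/2]$ at $\eta(t)$. This proves the first assertion. Differentiating the last identity at $(\ell,\eta_*)$ gives
$$u_{\eta\eta}=-\frac{4c(1+c)\sin2\eta_*}{D^2}=-\frac{2\sqrt\Delta}{D^2}.$$

**The variable $t$.** For $0<\eta<\pi/2$,
$$
\begin{aligned}
u_t&=\pi+\int_0^\eta\Bigl(\frac{2\sinh t}{\cosh t+\cos2s}-\frac{2\sinh2t}{\cosh2t-\cos2s}\Bigr)ds\\
&=2\arctan\bigl(\tan\eta\,\tanh\tfrac t2\bigr)+2\arctan\bigl(\cot\eta\,\tanh t\bigr).
\end{aligned}
$$
In particular $u_{tt}>0$. At $\eta=\eta(t)$ we have $\tan^2\eta=(1+c)/(3c-1)$, so
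$$
\tan^2\eta\,\tanh^2\tfrac t2=\frac{c-1}{3c-1}=\tan^2\tfrac\theta2,\qquad \cot^2\eta\,\tanh^2t=\frac{(c-1)(3c-1)}{c^2}=\tan^2\theta .
$$
Thus $u_t(t,\eta(t))=3\theta(t)$. Since $3n\theta(\ell)=\pi$, the maximum point is a critical point of $\Psi$.

Let $U(t)=u(t,\eta(t))$. Then $U'=3\theta$, and $\eta'(\ell)=-u_{t\eta}/u_{\eta\eta}$. Computing $U''(\ell)$ gives the last formula in (11).

Finally, $\rho(0,s)=\cot^4s$ and $\eta(0^+)=\pi/4$, so $U(0^+)=v_8$. By integration by parts and (2), the critical value is
$$
nU(\ell)-\pi\ell=nv_8+3n\int_0^\ell\theta\,dt-3n\,\theta(\ell)\,\ell=V. \qquad ∎
$$

## 5. Proof of the theorem

Fix a small box in the variables $(x,\boldsymbol\eta)$, centered at the maximum point of Lemma 6. By (10), Lemmas 5 and 6, and compactness, we may restrict $\sum_{\mathbf k}\int_\Gamma f_{\mathbf k}\,dz$ to those $z=x+i\ell$ and $\boldsymbol\eta=h\mathbf k$ that lie in this box. The error is negligible.

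**The summand in the box.** Let $\eta=kh$ be near $\eta_*$, and put $g(s)=2\cos z+2\cos2s$. We estimate the three products in $R_k$.

By (9), the numerator is $g(0)\prod_{p=1}^{k-1}g(ph)^2$. By the trapezoid rule, it equals
$$
\frac1{g(\eta)}\exp\Bigl(\frac2h\int_0^\eta\log g(s)\,ds+O(h)\Bigr).
$$
The midpoint rule gives
$$
\prod_{p=1}^k(2\cos2z-2\cos2s_p)=\exp\Bigl(\frac1h\int_0^\eta\log(2\cos2z-2\cos2s)\,ds+O(h)\Bigr).
$$
Both integrands are smooth, with uniform bounds, because $\operatorname{Im}z=\ell>0$.

Stirling's formula gives $\prod_{p=1}^ks_p=h^k\frac{(2k)!}{4^kk!}=\sqrt2\,(\eta/e)^k(1+O(h))$. Combining this with the midpoint rule for the smooth function $\log\frac{2\sin s}{s}$, we get
$$
\prod_{p=1}^k4\sin^2s_p=2\exp\Bigl(\frac1h\int_0^\eta\log(4\sin^2s)\,ds+O(h)\Bigr).
$$

Also $2\cos(rz/2)=e^{-i\pi z/h}(1+O(e^{-r\ell}))$. So, uniformly in the box,
$$
f_{\mathbf k}(z)=\frac{\sin z}{\prod_{\nu=1}^n4(\cos z+\cos2\eta_\nu)}\;e^{\Psi(z,\boldsymbol\eta)/h}\,\bigl(1+O(h)\bigr). \tag{12}
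$$
At the center of the box, the prefactor equals $G=i\sinh\ell/(4D)^n$.

**Laplace's method.** Put $x=\sqrt h\,\xi_0$ and $\eta_\nu=\eta_*+\sqrt h\,\xi_\nu$. By Lemma 6 and Taylor's formula,
$$
\frac{\Psi-V}h=-Q(\xi)+\omega,\qquad Q(\xi)=\frac12\sum_{\nu=1}^n\bigl(u_{tt}\,\xi_0^2+2i\,u_{t\eta}\,\xi_0\xi_\nu-u_{\eta\eta}\,\xi_\nu^2\bigr).
$$
Here the derivatives are taken at $(\ell,\eta_*)$, and $\omega$ is $\sqrt h$ times a fixed cubic form in $\xi$, plus $O(h|\xi|^4)$.

By (11), $\operatorname{Re}Q$ is positive definite. If the box is small enough, then $|\omega|\le\frac12\operatorname{Re}Q$ on it. Using $|e^\omega-1-\omega|\le|\omega|^2e^{|\omega|}$ and expanding the prefactor in (12), we find
$$
e^{-V/h}f_{\mathbf k}(z)=\bigl(G+\sqrt h\,P(\xi)\bigr)e^{-Q(\xi)}+O\bigl(h\,e^{-\delta|\xi|^2}\bigr),
$$
where $\delta>0$ and $P$ is an odd polynomial, both independent of $r$.

We integrate this in $\xi_0$, with $dz=\sqrt h\,d\xi_0$, and sum over $(\xi_1,\dots,\xi_n)$, which runs over a translate of $(\sqrt h\,\mathbb Z)^n$. For the expression on the right, removing the restriction to the box costs an exponentially small error. The midpoint rule with mesh $\sqrt h$ computes the integral of a fixed Schwartz function with error $O(h)$. The odd function $Pe^{-Q}$ has integral zero. Hence
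$$
\int_\Gamma f\,dz=h^{(1-n)/2}\,e^{V/h}\Bigl(G\int_{\mathbb R^{n+1}}e^{-Q}\,d\xi+O(h)\Bigr).
$$

**The constant.** Integrate first in $\xi_1,\dots,\xi_n$ and then in $\xi_0$. By (11) and then (3),
$$
G\int_{\mathbb R^{n+1}} e^{-Q}\,d\xi=\frac{i\sinh\ell}{(4D)^n}\Bigl(\frac{\pi D^2}{\sqrt\Delta}\Bigr)^{n/2}\Bigl(\frac{2\pi}{3n\,\theta'(\ell)}\Bigr)^{1/2}=\frac{\pi i}2\Bigl(\frac\pi2\Bigr)^{(n-1)/2}\frac1{\sqrt T}.
$$
Since $\pi/(2h)=r/4$, Proposition 3 and Lemma 4 now give
$$
\mathrm{TV}_r(M_n)=\Bigl(\frac{2\epsilon\sin h}{\sqrt r}\Bigr)^{n-1}\frac{e^{V/h}}{\sqrt T}\,\bigl(1+O(h)\bigr).
$$
Finally, $\sin h=\frac{2\pi}r(1+O(r^{-2}))$ and $\epsilon^{n-1}=(-1)^{(r+1)(n+1)/2}$. This proves the theorem. ∎
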